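\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand\Z[1]{\mathbb{Z}_{#1}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\TT{\mathcal{TT}_3}
\newcommand\Fib{\operatorname{Fib}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\one{\mathbf{1}}
\newcommand\ph{\varphi}
\newcommand\semi{\overset{\omega}{\rtimes}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the classification of unitary fusion categories tensor generated by an object of dimension $\frac{1+\sqrt5}{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
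\maketitle

\begin{abstract}
We give a short proof of Edie-Michell's theorem that a unitary fusion category $\otimes$-generated by an object of dimension $\frac{1+\sqrt5}{2}$ is a twisted wreath product of $\Fib$ or of $\TT$. The main step is that a non-backtracking walk in the non-commutation graph of a set of Fibonacci objects spells a simple object. This takes one paragraph, and replaces both the original case analysis and the Coxeter theory used by He and Liu. We include a proof of the two-generator case.
\end{abstract}

\section{Introduction}

The smallest dimensions of non-zero objects in unitary fusion categories are $1$, $\sqrt2$ and $\ph=\frac{1+\sqrt5}{2}$. The categories generated by an object of dimension $\ph$ were listed by Edie-Michell \cite[Theorem 1.1]{EM}. They are built from the Fibonacci category $\Fib$ and from $\TT$, the dual even part of the $2D2$ subfactor. Our aim is a short proof of this result.

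\begin{theorem}\label{thm:main}
Every unitary fusion category $\otimes$-generated by an object of dimension $\ph$ is unitarily monoidally equivalent, for some $N,M\geq1$, to one of
\begin{align*}
\Fib^{\boxtimes N}\semi\Z{NM},&\qquad \omega\in H^3(\Z{NM},S^1),\\
\TT^{\boxtimes N}\semi\Z{2NM},&\qquad \omega\in H^3(\Z{2NM},S^1).
\end{align*}
The groups act through the standard actions of $\Z{N}$ and $\Z{2N}$ given in Definition~\ref{def:standard}.
\end{theorem}

The problem reduces to describing a category generated by Fibonacci objects that are cyclically permuted by an auto-equivalence. The heart of the matter is to show that each generator fails to commute with at most one other. In \cite{EM} this is deduced from a lemma on three generators, by a long case analysis. He and Liu \cite{HL1} found a counterexample to that lemma, which does not have the cyclic symmetry. In \cite{HL2} they prove a more general classification, without unitarity and for arbitrary finite groups. They show that the fusion ring is the Hecke ring of a finite Coxeter group, and then use that the graph of such a group is a forest, and that a regular forest has degree at most one.

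We need neither the Coxeter group nor the fusion ring. A regular graph of degree at least two has arbitrarily long non-backtracking walks, and Lemma~\ref{lem:walk} shows directly that these spell simple objects. The passage from fusion rules to categories then rests on one observation: a Fibonacci object is a summand of its own square, so each ambiguity $\lambda$ that we meet satisfies $\lambda^2=\lambda$.

\begin{rmk}
Several ingredients are borrowed. Section~\ref{sec:red} follows \cite{EM}, and its last step is a case of Galindo's description of crossed products \cite{Gal}. The computation in Lemma~\ref{lem:words}(b) is of a kind used in \cite{IMP,EM}. The use of regularity of the non-commutation graph is from \cite{HL2}, and repeated exchange is a standard device for reduced words \cite[IV, \S1]{Bou}. Lemma~\ref{lem:rigid} for one generator is \cite[Lemma 2.3]{HL2}. The monoidal part of Lemma~\ref{lem:deligne} is a case of \cite[Theorem 1.2]{ENO}, and our proof starts in the same way. Credits for the two-generator case are given in Section~\ref{sec:two}.
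\end{rmk}

The paper is arranged as follows.

Section~\ref{sec:prelim} fixes notation and proves an exchange property for words in Fibonacci objects.

Section~\ref{sec:red} reduces Theorem~\ref{thm:main} to a statement about cyclic families of Fibonacci objects.

Section~\ref{sec:cyc} proves that statement, given the case of two generators.

Section~\ref{sec:two} proves the case of two generators, so that no part of the classification is quoted. A reader who takes it from \cite{Liu,IMP}, as is done in \cite{EM}, can skip this section.

Section~\ref{sec:class} completes the proof.

\section{Preliminaries}\label{sec:prelim}

Our reference for fusion categories is \cite{EGNO}. We suppress associators and tensorators, and write $XY=X\otimes Y$ and $\langle X,Y\rangle=\dim\Hom(X,Y)$. The dual of $X$ is $\overline X$, and the adjoint of a morphism $f$ is $f^*$. In a unitary fusion category a non-zero object of dimension less than $2$ is simple, and an object of dimension $1$ is invertible. We quote two general theorems. The second is used only in Section~\ref{sec:two}.

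\begin{theorem}[{\cite[Theorem 1]{Reu}}]\label{thm:reutter}
A monoidal equivalence between unitary fusion categories is monoidally isomorphic to a unitary one.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.13]{O2}}]\label{thm:ostrik}
Let $\cD$ be a spherical fusion category and $\chi$ an irreducible character of its Grothendieck ring. Put $f=\chi(\one)^{-1}\sum_Y\chi(Y)\chi(\overline Y)$, summed over the simple objects. Then $\dim(\cD)/f$ is the dimension of an object of the Drinfeld centre of $\cD$.
\end{theorem}

\subsection*{Fibonacci objects}

An object $a$ is \emph{Fibonacci} if $aa\cong\one\oplus a$. It is then simple and self-dual, of dimension $\ph$. In a unitary fusion category, the subcategory $\langle a\rangle$ that it generates is equivalent to $\Fib$, the only unitary category with these fusion rules \cite{O1}. Fix isometries $v:\tau\to\tau\tau$ and $c:\one\to\tau\tau$ for the generator $\tau$ of $\Fib$, and write $v_a,c_a$ for their images under a unitary equivalence $\Fib\to\langle a\rangle$. Up to scalars, $c_a$ and $c_a^*$ are the duality maps of $a$. One entry of the well-known associator of $\Fib$ is
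\begin{equation}\label{eq:F}
v^*(1\otimes v^*)(v\otimes1)v=-\ph^{-1}.
\end{equation}

Let $\cD$ be a unitary fusion category generated by a set $S$ of pairwise non-isomorphic Fibonacci objects, which we call \emph{letters}. A \emph{word} is a tensor product of letters. A word of length $n$ has dimension $\ph^n$. Subwords are always consecutive, so a subword of a simple word is simple.

\begin{lemma}\label{lem:words}
Let $b,b'$ be letters and $Y$ a word.
\begin{enumerate}
\item[(a)] If $bX\cong bX'$ or $Xb\cong X'b$, then $X\cong X'$.
\item[(b)] If $bY$ and $Yb'$ are simple and $bYb'$ is not, then $bY\cong Yb'$.
\item[(c)] \emph{(Exchange.)} If the word $a_1\cdots a_n$ is simple and $ba_1\cdots a_n$ is not, then $a_1\cdots a_i\cong ba_1\cdots a_{i-1}$ for some $i\geq1$.
\item[(d)] Every simple object of $\cD$ is isomorphic to a word. In particular $\one$ is the only invertible object.
\end{enumerate}
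\end{lemma}

\begin{proof}
(a) In the Grothendieck ring, $b(b-1)=1$.

(b) Simple words of different lengths are not isomorphic, so Frobenius reciprocity gives
\[
1<\langle bYb',bYb'\rangle=\langle bbY,Yb'b'\rangle=\langle Y\oplus bY,Y\oplus Yb'\rangle=1+\langle bY,Yb'\rangle.
\]

(c) Apply (b) to the shortest non-simple word of the form $ba_1\cdots a_i$.

(d) In a non-simple word take a shortest non-simple subword $bYb'$. By (b),
\begin{equation}\label{eq:split}
bYb'\cong Yb'b'\cong Y\oplus Yb'.
\end{equation}
So every non-simple word is a direct sum of two shorter words.
\end{proof}

We call an isomorphism $bY\to Yb'$ between simple words an \emph{exchange isomorphism}.

\subsection*{The categories in the classification}

The unitary fusion category $\TT$, constructed in \cite{IMP,Liu}, is generated by two Fibonacci objects $\rho$ and $\mu$. Its six simple objects are $\one,\rho,\mu,\rho\mu,\mu\rho$ and $\rho\mu\rho\cong\mu\rho\mu$. It has a unitary auto-equivalence $\sigma$ exchanging $\rho$ and $\mu$; this also follows from Theorems~\ref{thm:two} and~\ref{thm:reutter}.

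\begin{dfn}\label{def:standard}
The \emph{standard generators} of $\Fib^{\boxtimes N}$ are the generators of its factors, in order. Those of $\TT^{\boxtimes N}$ are $\rho_1,\dots,\rho_N,\mu_1,\dots,\mu_N$. They are cyclically permuted by the auto-equivalence that sends $Y_1\boxtimes\cdots\boxtimes Y_N$ to
\[
Y_N\boxtimes Y_1\boxtimes\cdots\boxtimes Y_{N-1},\qquad\text{respectively}\qquad\sigma(Y_N)\boxtimes Y_1\boxtimes\cdots\boxtimes Y_{N-1}.
\]
This generates the \emph{standard action} of $\Z{N}$, respectively $\Z{2N}$ (see Remark~\ref{rmk:action}).
\end{dfn}

Given an action $\alpha$ of $\Z n$ on $\cD$ and a $3$-cocycle $\omega$, the semi-direct product $\cD\semi\Z n$ is $\bigoplus_{\Z n}\cD$ with tensor product $(Y,k)(Y',l)=(Y\alpha_k(Y'),k+l)$. Its associator is $\omega$ times the one supplied by the structure maps of $\alpha$. It is unitary when $\cD$, $\alpha$ and $\omega$ are.

\section{Reduction to Fibonacci generators}\label{sec:red}

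We first separate the generator into a Fibonacci object and an invertible object.

\begin{theorem}\label{thm:red}
Suppose that an object $X$ of dimension $\ph$ $\otimes$-generates the unitary fusion category $\cC$. Then $\cC$ is monoidally equivalent to some $\cD\semi\Z n$. Here $\cD\subseteq\cC$ is generated by pairwise non-isomorphic Fibonacci objects $\tau_i$, $i\in\Z r$, with $r\mid n$, and $1\in\Z n$ acts by $\tau_i\mapsto\tau_{i+1}$.
\end{theorem}

\begin{proof}
We have $X\overline X\cong\one\oplus\tau$, with $\tau$ self-dual of dimension $\ph$. As $\langle\tau X,X\rangle=1$, we have $\tau X\cong X\oplus g$ with $g$ of dimension $1$. Then $\langle X,\tau g\rangle=1$, so $X\cong\tau g$. Hence $\tau\tau\cong X\overline X\cong\one\oplus\tau$.

Let $n$ be the order of $g$. Put $\tau_i=g^i\tau g^{-i}$, let $r\mid n$ be the least period of this sequence up to isomorphism, and let $\cD$ be generated by the $\tau_i$. Since $X^k\cong\tau_0\cdots\tau_{k-1}g^k$, each simple object of $\cC$ is $Yg^k$ for a simple $Y\in\cD$. If $Yg^k\cong Y'g^l$, then $g^{k-l}$ is a summand of $\overline YY'\in\cD$, so $k\equiv l\pmod n$ by Lemma~\ref{lem:words}(d). Thus $\cC=\bigoplus_{k\in\Z n}\cD g_k$, where $g_k$ represents $g^k$.

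Choose isomorphisms $g_kg_l\to g_{k+l}$. They are associative up to a $3$-cocycle $\omega$. Scalars cancel under conjugation, so they make $\alpha_k=g_k(-)\overline{g_k}$ an action on $\cD$. The maps
\[
Yg_kY'g_l\to Y\alpha_k(Y')g_kg_l\to Y\alpha_k(Y')g_{k+l}
\]
then make $(Y,k)\mapsto Yg_k$ a monoidal equivalence $\cD\semi\Z n\to\cC$.
\end{proof}

\section{Cyclic families of Fibonacci objects}\label{sec:cyc}

We now determine the categories $\cD$ that occur in Theorem~\ref{thm:red}. In \cite{EM} they are called finite rank preserving cyclic quotients of $\Fib^{*r}$.

\begin{theorem}\label{thm:cyc}
Let $\cD$ be a unitary fusion category generated by pairwise non-isomorphic Fibonacci objects $\tau_1,\dots,\tau_r$ that are cyclically permuted by a monoidal auto-equivalence. Then there is a monoidal equivalence from $\cD$ to $\Fib^{\boxtimes r}$, or to $\TT^{\boxtimes r/2}$ with $r$ even, taking $\tau_1,\dots,\tau_r$ to the standard generators in order.
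\end{theorem}

We first find which generators commute, and then show that commuting sets of generators give Deligne products. In the lemmas of this section $\cD$ and $S$ are as in Lemma~\ref{lem:words}, with no symmetry assumed.

\begin{dfn}
Let $\Gamma$ be the graph on $S$ in which $a$ and $b$ are adjacent when $ab\not\cong ba$. A word $a_1\cdots a_n$ is a \emph{non-backtracking walk} if $a_i$ is adjacent to $a_{i+1}$, and $a_i\neq a_{i+2}$, for all $i$.
\end{dfn}

\begin{lemma}\label{lem:walk}
Let $w=a_1\cdots a_n$ be a non-backtracking walk, with $n\geq1$. Then $w$ is simple, and so is $bw$ for every letter $b\neq a_1$.
\end{lemma}

\begin{proof}
We induct on $n$. The word $w=a_1(a_2\cdots a_n)$ is simple, trivially if $n=1$ and by induction otherwise. Suppose that $bw$ is not. Exchange applies, with $i\geq2$ because $b\neq a_1$. So $n\geq2$ and $w\cong ba_1y$ for some word $y$. As $a_1w$ is not simple, we may apply exchange again, to the word $ba_1y$ and the letter $a_1$. According to whether the new index is $2$ or larger, we get
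\[
ba_1\cong a_1b\ \text{ and }\ w\cong a_1by,\qquad\text{or}\qquad w\cong a_1ba_1y'\ \text{ for some word }y'.
\]
In either case, cancelling $a_1$ shows that $a_2\cdots a_n$ is isomorphic to a word beginning with $b$. So $ba_2\cdots a_n$ is not simple, and $b=a_2$ by induction. This excludes the first case. In the second, cancelling $a_2$ gives $a_3\cdots a_n\cong a_1y'$. Hence $n\geq3$ and, by induction again, $a_1=a_3$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:match}
In the situation of Theorem~\ref{thm:cyc}, either $\Gamma$ has no edges, or $r=2N$ and its edges are the pairs $\{\tau_i,\tau_{i+N}\}$.
\end{cor}

\begin{proof}
By symmetry all vertices have the same degree. If this were at least $2$, then Lemma~\ref{lem:walk} would give simple objects of dimension $\ph^n$ for every $n$, which is impossible in a fusion category. Finally, if $\tau_i$ is adjacent to $\tau_{i+k}$ then it is also adjacent to $\tau_{i-k}$, so $2k\equiv0\pmod r$.
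\end{proof}

We turn from objects to morphisms.

\begin{lemma}\label{lem:gen}
Under composition, tensor product and linear combination, the morphisms between words are generated by identities, the maps $v_a,v_a^*,c_a,c_a^*$, and the exchange isomorphisms and their inverses.
\end{lemma}

\begin{proof}
Using the duality maps, it suffices to treat $f:\one\to w$. If $w$ is simple, then $w$ is empty or $f=0$. Otherwise \eqref{eq:split} gives $1_w=i_1p_1+i_2p_2$, where the $i_k$ and $p_k$ are built from the listed maps and $p_k$ maps to a shorter word. Apply induction to $p_1f$ and $p_2f$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $F,F'$ be monoidal auto-equivalences of $\cD$ with $F(a)\cong F'(a)$ for all $a\in S$. Then there is exactly one monoidal natural isomorphism $F\to F'$.
\end{lemma}

\begin{proof}
We may assume that $F'$ is the identity. There is exactly one isomorphism $\eta_a:F(a)\to a$ with
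\[
(\eta_a\otimes\eta_a)F(v_a)=v_a\eta_a,
\]
since the two sides are non-zero vectors in a line, one quadratic and one linear in $\eta_a$. This proves uniqueness.

For a word $w$, let $\eta_w$ be the tensor product of the $\eta_a$ over its letters. For $f:w\to w'$ put $\Phi(f)=\eta_{w'}F(f)\eta_w^{-1}$. It suffices to show that $\Phi(f)=f$ always, as $\eta$ is then natural on words and extends to their direct sums. The map $\Phi$ is linear and respects composition and tensor product. Each generator in Lemma~\ref{lem:gen}, other than the identities, spans its morphism space, so $\Phi$ multiplies it by a non-zero scalar.

For $v_a$ this scalar is $1$ by construction. It is then $1$ for $v_a^*$, $c_a^*$ and $c_a$ in turn, because $v_a^*v_a=1$, the map $(c_a^*\otimes1)(1\otimes v_a)$ is a non-zero multiple of $v_a^*$, and $c_a^*c_a=1$. Let $u:bY\to Yb'$ be an exchange isomorphism, with scalar $\lambda$. The isomorphism $(u\otimes1)(1\otimes u):bbY\to Yb'b'$ carries the summand $bY$ onto the summand $Yb'$. So
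\[
(1_Y\otimes v_{b'}^*)(u\otimes1_{b'})(1_b\otimes u)(v_b\otimes1_Y)
\]
is a non-zero multiple of $u$. Hence $\lambda^2=\lambda$, and $\lambda=1$.
\end{proof}

\begin{rmk}\label{rmk:action}
By Lemma~\ref{lem:rigid}, every diagram of monoidal isomorphisms between auto-equivalences of $\cD$ commutes. So an auto-equivalence whose $r$-th power fixes the letters generates an action of $\Z r$, and two actions of a group that permute the letters in the same way are isomorphic. If the functors are unitary then so are the structure maps $\eta$, since uniqueness gives $\eta=(\eta^*)^{-1}$.
\end{rmk}

\begin{cor}\label{cor:cross}
Let $\cA\subseteq\cD$ be generated by some of the letters, and let $T:\cA\to\cD$ be a monoidal functor. Let $Y\in\cD$ be such that $X\mapsto YX$ is fully faithful on $\cA$, and $Ya\cong T(a)Y$ for those letters. Then there are isomorphisms $e_X:YX\to T(X)Y$, natural in $X\in\cA$, with
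\begin{equation}\label{eq:mult}
e_{XX'}=(1\otimes e_{X'})(e_X\otimes1).
\end{equation}
\end{cor}

\begin{proof}
Simple objects are words, so some natural isomorphism $e$ exists, with $e_\one=1$. The right side of \eqref{eq:mult} equals $e_{XX'}(1_Y\otimes J_{X,X'})$ for a unique natural automorphism $J_{X,X'}$ of $XX'$. Bracketing $XX'X''$ in two ways shows that $J$ is a monoidal structure on the identity functor of $\cA$. Lemma~\ref{lem:rigid} gives $\eta$ with $\eta_{XX'}J_{X,X'}=\eta_X\otimes\eta_{X'}$. Replace $e_X$ by $e_X(1_Y\otimes\eta_X^{-1})$.
\end{proof}

\begin{lemma}\label{lem:deligne}
Suppose that $S=S_1\sqcup S_2$, with no edges between $S_1$ and $S_2$, and let these sets generate $\cA$ and $\cB$. Then $X\boxtimes Y\mapsto XY$ is a monoidal equivalence $\cA\boxtimes\cB\to\cD$.
\end{lemma}

\begin{proof}
Suppose that a simple word in $S_2$ is isomorphic to a word beginning with $a\in S_1$. Exchange gives $Yb\cong aY\cong Ya$, for a word $Y$ in $S_2$ and some $b\in S_2$. Cancelling $Y$ gives $a\cong b$, which is false. So $\one$ is the only simple object common to $\cA$ and $\cB$, and
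\[
\langle XY,X'Y'\rangle=\langle\overline{X'}X,Y'\overline Y\rangle=\langle X,X'\rangle\langle Y,Y'\rangle\qquad(X,X'\in\cA,\ Y,Y'\in\cB).
\]
Thus our functor is fully faithful. It is an equivalence, since in any word the letters of $S_1$ can be moved to the left.

For simple $Y\in\cB$, Corollary~\ref{cor:cross} gives maps $e_{Y,X}:YX\to XY$ satisfying \eqref{eq:mult}. Extend them naturally to all $Y\in\cB$. The maps $1\otimes e\otimes1$ form a tensorator provided that $e_{YY',X}$ equals
\[
e'_X:=(e_{Y,X}\otimes1)(1\otimes e_{Y',X}).
\]
Both are natural in $X$ and satisfy \eqref{eq:mult}, so it is enough to compare them at a letter $a\in S_1$. Write $e'_a=(1_a\otimes h)e_{YY',a}$, with $h$ an automorphism of $YY'$. By \eqref{eq:mult} and naturality of $e$ in its first variable, $e'_{aa}=(1_{aa}\otimes h^2)e_{YY',aa}$. Restricting to the summand $a$ of $aa$ gives $h=h^2$, so $h=1$.
\end{proof}

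\begin{proof}[Proof of Theorem~\ref{thm:cyc}]
By Lemma~\ref{lem:deligne}, $\cD$ is the Deligne product of the categories generated by the components of $\Gamma$. These components are listed in Corollary~\ref{cor:match}. A single vertex generates $\Fib$. By Theorem~\ref{thm:two} below, a pair $\{\tau_i,\tau_{i+N}\}$ with $1\leq i\leq N$ generates $\TT$, with $\tau_i\mapsto\rho$ and $\tau_{i+N}\mapsto\mu$.
\end{proof}

\section{Two Fibonacci generators}\label{sec:two}

The following theorem is due to Liu \cite{Liu} and Izumi--Morrison--Penneys \cite{IMP}.

\begin{theorem}\label{thm:two}
Let $\cD$ be a unitary fusion category generated by Fibonacci objects $a,b$ with $ab\not\cong ba$. Then there is a monoidal equivalence $\cD\to\TT$ with $a\mapsto\rho$ and $b\mapsto\mu$.
\end{theorem}

We begin with the fusion rules. The argument is that of He and Liu \cite[Section 4]{HL2}, cut down to one representation and one arithmetic test.

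\begin{lemma}\label{lem:three}
The category $\cD$ has six simple objects, $\one,a,b,ab,ba$ and $aba\cong bab$.
\end{lemma}

\begin{proof}
As $\cD$ is fusion, there is a shortest non-simple alternating word, say of length $m+1$. By Lemma~\ref{lem:words}(b) the two alternating words of length $m$ are isomorphic, so $m\geq3$. An isomorphism between the two alternating words of length $k\geq1$ makes both of length $k+1$ non-simple. So $\cD$ has exactly $2m$ simple objects, the alternating words of length at most $m$, and
\[
\dim(\cD)=(1+\ph^2)(1+\ph^2+\dots+\ph^{2m-2})=\sqrt5\,(\ph^{2m}-1).
\]
The relations $a^2=1+a$ and $b^2=1+b$, with the relation of length $m$, reduce every word to these $2m$. Hence they present the Grothendieck ring.

Put $\theta=2\pi/m$, $t=2\cos\theta$, and
\[
A=\begin{pmatrix}\ph&1\\0&-\ph^{-1}\end{pmatrix},\qquad B=\begin{pmatrix}-\ph^{-1}&0\\t+2&\ph\end{pmatrix},\qquad\kappa_k=\frac{\sin((2k+1)\theta/2)}{\sin(\theta/2)}.
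\]
Then $A^2=1+A$ and $B^2=1+B$, and $AB$ has eigenvalues $e^{\pm i\theta}$. Moreover
\[
(AB)^kA-B(AB)^k=\kappa_k(A-B),\qquad\operatorname{tr}\big((AB)^kA\big)=\kappa_k,
\]
because these hold for $k=-1,0$, and all sides satisfy $x_{k+1}=tx_k-x_{k-1}$. This gives the relation of length $m$ when $m$ is odd. When $m$ is even, $(AB)^{m/2}=-1=(BA)^{m/2}$. So $A,B$ define a representation. It is irreducible, as $A$ and $B$ have real eigenvalues and $AB$ does not. Summing over the words of even and of odd length, we find
\[
f=\frac12\sum_{k=0}^{m-1}\big(4\cos^2k\theta+\kappa_k^2\big)=m+\frac{m}{2-t}.
\]

By Theorem~\ref{thm:ostrik}, $\dim(\cD)/f$ is the dimension of an object $Z\in\cD$ that commutes with every object. In particular it lies in $\mathbb Z[\ph]$. So $t\in\mathbb Q(\sqrt5)$, which leaves $m=3$ and the following cases.
\[
\begin{array}{c|cccc}
m&4&5&6&10\\\hline
\rule{0pt}{2.7ex}\dim(\cD)/f&\frac52\ph^4&9+14\ph&\frac{10}3\ph^6&\frac{11}2\sqrt5\,\ph^9
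\end{array}
\]
Only $m=5$ gives an algebraic integer. In that case put $\nu(w)=\langle w,Z\rangle$, so that $\nu(ww')=\nu(w'w)$. Then $\nu(aba)=\nu(b)+\nu(ab)$ and $\nu(ababa)=\nu(bab)+\nu(abab)$, and likewise with $a,b$ exchanged. As $ababa\cong babab$, the simple words of lengths $1,\dots,5$ have multiplicities of the form $x,\ y,\ x+y,\ z,\ x+y+z$. The coefficient of $\ph$ in the dimension of $Z$ is therefore
\[
2x+2y+4(x+y)+6z+5(x+y+z)=11(x+y+z)\neq14.
\]
Hence $m=3$.
\end{proof}

Next we normalise the isomorphism $aba\cong bab$. The resulting relations are a form of the jellyfish relations of \cite{IMP}, and we remove their undetermined phase using \eqref{eq:F}.

\begin{lemma}\label{lem:u}
There is a unitary $u:aba\to bab$ such that
\begin{equation}\label{eq:R}
(1_b\otimes u)(u\otimes1_a)=(v_b\otimes1_{ab})\,u\,(1_{ab}\otimes v_a^*)+(c_b\otimes1_{ab})(1_{ab}\otimes c_a^*),
\end{equation}
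and such that $u^*$ satisfies the same relation with $a$ and $b$ exchanged.
\end{lemma}

\begin{proof}
Apply Corollary~\ref{cor:cross} to $Y=ab$ and the equivalence $\langle a\rangle\to\langle b\rangle$ that takes $v_a,c_a$ to $v_b,c_b$. Put $u=e_a$. Naturality with respect to $v_a$ and $c_a$ is \eqref{eq:R}. The map $u$ is a multiple of a unitary, and the last term of \eqref{eq:R} shows that it has norm $1$. Exchanging $a$ and $b$ gives a unitary $u':bab\to aba$. Then $u'=\lambda u^*$, and we must show that $\lambda=1$.

Let $W$ be the simple object of dimension $\ph^3$. For a letter $s$, identify $W$ unitarily with a word ending in $s$, and put $\iota_s=1\otimes v_s:W\to Ws$. This does not depend on the identification. Define isometries $\iota_w:W\to Ww$ for all words by $\iota_{ww'}=(\iota_w\otimes1)\iota_{w'}$, and consider the scalar
\[
\zeta=\iota_{bab}^*(1_W\otimes u)\iota_{aba}=\iota_{ab}^*(\iota_b^*\otimes1_{ab})(1_W\otimes u)(\iota_{ab}\otimes1_a)\iota_a.
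\]
View $\iota_{ab}$ as an element of $\Hom(aba,bab\cdot ab)$, so that in this formula $\iota_a=1_{ab}\otimes v_a$ and $\iota_b=1_{ba}\otimes v_b$. This space is a line, since $babab\cong a\oplus ab\oplus ba\oplus aba$. Choose an isometry $j:aba\to baab\cong bb\oplus bab$. Up to a phase, which cancels in $\zeta$, we then have
\[
\iota_{ab}=(1_{ba}\otimes u)(j\otimes1_a)(1_{ab}\otimes v_a).
\]
Substitute this into $\zeta$. By \eqref{eq:R} we have $u^*(v_b^*\otimes1)(1\otimes u)(u\otimes1)=1_{ab}\otimes v_a^*$, which removes every $u$. Then $j^*$ cancels $j$, leaving
\[
\zeta=v_a^*(1\otimes v_a^*)(v_a\otimes1)v_a=-\ph^{-1}.
\]
By symmetry $\iota_{aba}^*(1_W\otimes u')\iota_{bab}=-\ph^{-1}$ as well. The left side is $\lambda\overline\zeta$, so $\lambda=1$.
\end{proof}

To finish we write morphisms in bases of paths, as in the graph planar algebra method of \cite{Liu}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
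Choose $u$ as in Lemma~\ref{lem:u} both in $\cD$ and in $\TT$. A formal expression in identities, the maps $v_s,c_s,u$ and their adjoints can be evaluated in either category. By Lemma~\ref{lem:gen}, this gives all morphisms between words. So it suffices to show that the same expressions vanish in both categories.

Let $R=\{\one,a,b,ab,ba,aba\}$. For each letter $s$, the set $R$ splits into three pairs $\{P,Ps\}$, where we identify $bab$ with $aba$ by $u^*$. Decompose $Ps\cdot s$ as $P\oplus Ps$ using $c_s$ and $v_s$. Working from left to right, we obtain a unitary decomposition of $Xw$ into objects of $R$, for every $X\in R$ and every word $w$. Its summands are indexed in the same way in both categories. For an expression $f$, let $M_X(f)$ be the matrix of $1_X\otimes f$. Say that $f$ is \emph{determined at $X$} if this matrix is the same in both categories.

The map $M_X$ is linear and respects composition and adjoints. The matrix $M_X(f\otimes1_s)$ consists of copies of the blocks of $M_X(f)$, and
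\begin{equation}\label{eq:M}
M_X(1_s\otimes f)=\bigoplus_{X'\subseteq Xs}M_{X'}(f).
\end{equation}
The maps $v_s$ and $c_s$ are determined everywhere, because our decomposition of $Ps\cdots s$ is $1_P$ tensored with a decomposition in $\Fib$. Hence so is every expression not involving $u$.

The map $u$ is determined at $\one$, where its matrix is $(1)$. Suppose that it is determined at $X$. Solving \eqref{eq:R} for $1_b\otimes u$ shows that $1_b\otimes u$ is determined at $X$. The relation for $u^*$ does the same for $1_a\otimes u^*$. By \eqref{eq:M}, $u$ is determined at every summand of $Xa$ and $Xb$, and so it is determined everywhere. Thus every expression $f$ is determined everywhere. Since $f$ vanishes exactly when $M_\one(f)=0$, the theorem follows.
\end{proof}

\section{Proof of the classification}\label{sec:class}

It remains to combine Theorems~\ref{thm:red} and~\ref{thm:cyc}.

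\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:red}, the given category is monoidally equivalent to $\cD\semi\Z{rM}$ for some $M\geq1$, where $1\in\Z{rM}$ cyclically permutes the $r$ generators of $\cD$. By Theorem~\ref{thm:cyc} we may take $\cD$ to be $\Fib^{\boxtimes N}$ with $r=N$, or $\TT^{\boxtimes N}$ with $r=2N$, with its standard generators. The action permutes these generators in the same way as the pull-back of the standard action along $\Z{rM}\to\Z r$. By Remark~\ref{rmk:action} the two actions are isomorphic, so they give equivalent semi-direct products.

Since $H^3(\Z{rM},\mathbb C^\times)=H^3(\Z{rM},S^1)$, we may take $\omega$ to have values in $S^1$. We now have a monoidal equivalence with one of the unitary categories in the statement, and Theorem~\ref{thm:reutter} makes it unitary.
\end{proof}

\end{document}
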